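\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Global stability for long-range interactions]{A Short Proof of Global Stability for the Boltzmann Equation with Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gressman and Strain on global classical solutions near a Maxwellian for the Boltzmann equation without angular cut-off on $\T^n\times\R^n$. At a fixed deviation angle, the collision operator is an increment along either of two measure-preserving flows. Taylor's formula and the Cauchy--Schwarz inequality then give three elementary bounds. The spectral decomposition of the harmonic oscillator plus the spherical Laplacian turns these into the sharp trilinear estimate, and the same operator gives coercivity. The proof covers all $n\ge2$, $s\in(0,1)$ and $\gamma>-n$, and it includes uniqueness, positivity and the rates of decay. The smallness condition does not depend on the velocity weight.
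\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main theorem, and method}

We consider the Boltzmann equation
\begin{equation}\label{Boltz}
\partial_tF+v\cdot\nabla_xF=\mathcal Q(F,F),\qquad x\in\T^n=(\R/2\pi\mathbb Z)^n,\quad v\in\R^n,\quad n\ge2,
\end{equation}
with the collision operator
\[
\mathcal Q(G,F)(v)=\int_{\R^n}dv_*\int_{\mathbb S^{n-1}}d\sigma\,B\,(G_*'F'-G_*F).
\]
Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Gressman and Strain \cite{GS10,GS11} proved that, for long-range interactions, small perturbations of a Maxwellian lead to global classical solutions which return to equilibrium. This article gives a shorter proof, which quotes no earlier estimate for the non cut-off operator.

\subsection*{Assumptions on the kernel}
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. We assume that
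\[
B=C_\Phi|v-v_*|^\gamma\,b(\cos\theta),\qquad C_\Phi>0,\quad \gamma>-n,
\]
that $b$ vanishes for $\theta>\pi/2$ (this is the usual symmetrization), and that
\begin{equation}\label{kernel}
c_b\,\theta^{-1-2s}\le \sin^{n-2}\theta\;b(\cos\theta)\le c_b^{-1}\theta^{-1-2s}\quad(0<\theta\le\pi/2)
\end{equation}
for some $s\in(0,1)$ and $c_b>0$. The inverse power laws in dimension three correspond to $\gamma=1-4s$.

Put $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$, $M=\sqrt\mu$ and $F=\mu+Mf$. The initial perturbation is required to satisfy
\begin{equation}\label{cons}
\int_{\T^n\times\R^n}dx\,dv\;(1,v,|v|^2)\,Mf_0=0 .
\end{equation}
The spaces in the theorem are those of \cite{GS10}, and they are recalled in Section \ref{sec:spaces}.

\begin{theorem}[Main theorem]\label{main}
Fix an integer $K\ge n+2$. There is $\eps_0>0$ with the following property. Let $\ell\ge0$, and let $f_0\in H^K_\ell$ satisfy \eqref{cons} and $\|f_0\|_{H^K_0}\le\eps_0$. Then \eqref{Boltz} has a unique global classical solution $F=\mu+Mf$ with $f(0)=f_0$ and
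\[
f\in L^\infty\big([0,\infty);H^K_\ell\big)\cap L^2\big((0,\infty);N^{s,\gamma}_{\ell,K}\big).
\]
If $\gamma+2s\ge0$, there is $\lambda=\lambda(\ell)>0$ such that
\[
\|f(t)\|_{H^K_\ell}\le C_\ell\,e^{-\lambda t}\|f_0\|_{H^K_\ell}.
\]
If $\gamma+2s<0$ and $f_0\in H^K_{\ell+m}$ for some $m\ge0$, then
\[
\|f(t)\|_{H^K_\ell}\le C_{\ell,m}(1+t)^{-m}\|f_0\|_{H^K_{\ell+m}}.
\]
Finally, if $\mu+Mf_0\ge0$, then $F\ge0$.
\end{theorem}

This contains \cite[Theorem 1]{GS10}, whose hypotheses are $\gamma>-(n-2)-2s$, $K\ge3\lfloor n/2+1\rfloor-1$ and smallness in $H^K_\ell$. Each of these implies the corresponding hypothesis above. No smallness is assumed in $H^K_{\ell+m}$. The journal version \cite{GS11} also covers $\gamma>-n$, with fewer derivatives for hard potentials and in odd dimensions, but its polynomial decay statement requires the $H^K_{\ell+m}$ norm to be small.

\subsection{Function spaces}\label{sec:spaces}
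Single bars and $\ang{\cdot,\cdot}$ refer to the variable $v$. Double bars and $(\cdot,\cdot)$ include an $L^2$ integration in $x$. We write $\ang v=(1+|v|^2)^{1/2}$, $|f|_{L^2_\rho}=|\ang v^{\rho/2}f|_{L^2}$ and $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$. The weight is
\[
w=\ang v^\kappa,\qquad \kappa=1\ \text{ if }\gamma+2s\ge0,\qquad \kappa=-\gamma-2s\ \text{ if }\gamma+2s<0 .
\]
Let $d(v,v')$ be the Euclidean distance between the points $(v,|v|^2/2)$ and $(v',|v'|^2/2)$ of $\R^{n+1}$. Define
\begin{gather*}
|f|_{N^{s,\gamma}_\ell}^2=|w^\ell f|^2_{L^2_{\gamma+2s}}+\iint_{d(v,v')\le1}dv\,dv'\,\ang v^{\gamma+2s+1}w^{2\ell}(v)\frac{(f(v')-f(v))^2}{d(v,v')^{n+2s}},\\
\|f\|_{H^K_\ell}^2=\sum_{|\alpha|+|\beta|\le K}\|w^{\ell-|\beta|}\partial^\alpha_\beta f\|_{L^2}^2,\qquad
\|f\|^2_{N^{s,\gamma}_{\ell,K}}=\sum_{|\alpha|+|\beta|\le K}\|\partial^\alpha_\beta f\|^2_{N^{s,\gamma}_{\ell-|\beta|}} .
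\end{gather*}

\subsection{Earlier work}
With an angular cut-off, the perturbative theory goes back to Ukai \cite{Ukai}. The weights $w^{\ell-|\beta|}$ are due to Guo \cite{Guo}, and the exchange of weights for time decay is due to Strain and Guo \cite{SG}.

Without cut-off there are two original proofs. Gressman and Strain decompose the singularity dyadically, construct a Littlewood--Paley theory on the paraboloid, and sum over three indices. Their lower bound needs a separate geometric argument. Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY1,AMUXY2,AMUXY3} work on $\R^3$ and rely on Fourier analysis of the collision operator. For hard potentials, \cite{AMUXY2} requires $\ell>3/2+2s+\gamma$.

The anisotropy was later described through the harmonic oscillator and the spherical Laplacian. Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX} did this spectrally for the linearized operator, and Alexandre, H\'erau and Li \cite{AHL} did it by symbolic calculus. He \cite{He} treated the bilinear operator by dyadic decompositions in velocity and frequency. Later existence proofs, such as \cite{DLSS} and the contraction argument of \cite{CC}, take the sharp collision estimates as input. The short argument of Silvestre and Snelson \cite{SS}, set in other spaces, rests on the conditional regularity theory.

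The following ideas are borrowed.
\begin{itemize}
\item From \cite{GS10,GS11}: the combination of a size estimate with two cancellation estimates, one of them in a dual Carleman-type form, and the linear charts on the paraboloid.
\item From \cite{AMUXY1,AMUXY2,AMUXY3}: the splitting of the kinetic factor, the commutator with weights, the comparison with Maxwell molecules, and the proof of positivity by an energy estimate for the negative part.
\item From \cite{LMPX}: the operator $A$ below and its comparison with the eigenvalues for Maxwell molecules, which go back to \cite{WCU,Bob}.
\end{itemize}
Lemma \ref{nelson} is Nelson's commutator argument \cite{Nel}. Section \ref{sec:linear} uses a compensating function in the manner of Kawashima \cite{Kaw} and of \cite{DMS}, and Section \ref{sec:decay} uses Datko's argument \cite{Dat}. Viewing a collision as a rotation in the doubled velocity space is classical; see \cite{GuS} for a recent use.

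What appears to be new is the treatment of each angle by two flows, followed by a single spectral interpolation. Together with an elementary reduction of coercivity to the case $\gamma=0$, it replaces the harmonic analysis in the proofs above. We use compactness once to obtain a constant, in Lemma \ref{coer}, so our constants are not explicit. The bound of Mouhot \cite{Mou} could be substituted there, as in \cite{GS10}.

\subsection{Reformulation}
Write $u=v-v_*$, $r=|u|$, $k=u/r$ and $\sigma=k\cos\theta+\eta\sin\theta$, where $\eta$ is a unit vector orthogonal to $k$. Let $d\eta$ be the uniform probability measure on these vectors (there are two of them if $n=2$). Then $B\,d\sigma=r^\gamma\,d\eta\,d\nu(\theta)$, where $d\nu\approx\theta^{-1-2s}d\theta$ on $(0,\pi/2]$.

For a kinetic factor $\Phi$ and a Schwartz function $\phi$, put
\[
\Gamma_\theta[\phi](g,h)=\int dv_*\,d\eta\;\Phi(r)\,\phi_*\,(g_*'h'-g_*h),\qquad \Gamma[\phi]=\int d\nu\;\Gamma_\theta[\phi].
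\]
The integral in $\theta$ is taken last, which is the usual principal value. Unless we say otherwise, $\Phi=r^\gamma$ and $\phi=M$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The factors $\Phi^0=r^\gamma\chi(r)$ and $\Phi^1=r^\gamma(1-\chi(r))$ give a splitting $\Gamma=\Gamma^0+\Gamma^1$.

Equation \eqref{Boltz} becomes
\begin{equation}\label{eqf}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad Lf=-\Gamma(M,f)-\Gamma(f,M).
\end{equation}
Let $\PP$ be the orthogonal projection of $L^2(\R^n)$ onto the span of $M$, $v_1M,\dots,v_nM$ and $|v|^2M$. The conservation laws give $\Gamma(M,M)=0$ and $\PP\Gamma(f,f)=0$.

For fixed $u$ and $\eta$, all four velocities are translates of $v$. Hence
\begin{equation}\label{leib}
\partial^\alpha_\beta\Gamma(g,h)=\sum_{\substack{\alpha_1+\alpha_2=\alpha\\ \beta_1+\beta_2+\beta_3=\beta}}\frac{\alpha!\,\beta!}{\alpha_1!\,\alpha_2!\,\beta_1!\,\beta_2!\,\beta_3!}\;\Gamma[\partial_{\beta_3}M]\big(\partial^{\alpha_1}_{\beta_1}g,\partial^{\alpha_2}_{\beta_2}h\big).
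\end{equation}

\subsection{Main estimates}
Let $\cZ$ be the finite set of operators $1$, $v_i/2$, $\partial_{v_i}$ and $\Omega_{ij}=v_i\partial_{v_j}-v_j\partial_{v_i}$ $(i<j)$. Put
\[
A=\sum_{Z\in\cZ}Z^*Z=1+\frac{|v|^2}4-\Delta_v-\sum_{i<j}\Omega_{ij}^2,\qquad |f|_{(\rho)}=|A^{\rho/2}f|_{L^2}.
\]
Our dissipation norm and its dual are
\[
|f|_N=|\ang v^{\gamma/2}f|_{(s)},\qquad |S|_{N^*}=\sup_{|f|_N\le1}|\ang{S,f}| .
\]
We abbreviate $H_\ell=H^K_\ell$. The norms $\|f\|_{N_\ell}$, $\|f\|_{N^*_\ell}$ and $\|f\|_{H_{\ell,\gamma}}$ are defined like $\|f\|_{H_\ell}$, with $L^2(\R^n)$ replaced by $N$, $N^*$ and $L^2_\gamma$ respectively.

Constants may depend on $n$, $B$, $K$ and on the fixed parameters of a statement, but never on $\theta$. \emph{Constants written $c$ or $C$ do not depend on the weight exponents $\ell$ and $p$.} Those that may depend on them are written $C_\ell$ or $C_p$.

\begin{lemma}[Equivalence of norms]\label{equiv}
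For each $\ell\in\R$ we have $|w^\ell f|_N\approx|f|_{N^{s,\gamma}_\ell}$. In particular, $N_\ell=N^{s,\gamma}_{\ell,K}$.
\end{lemma}

For $a\ge0$, put $[g]_{1,a}=|\ang v^{-a}g|_{L^2}$ and $[g]_{0,a}=|w^{-K}g|_{L^\infty}$. The second quantity does not depend on $a$.

\begin{proposition}[Trilinear estimate]\label{tri}
Let $i\in\{0,1\}$, $a\ge0$, $\phi\in\cS$ and $W=\ang v^p$ with $p\in\R$. Then $\Gamma^i=\Gamma^i[\phi]$ satisfies
\begin{align}
|\Gamma^i(g,h)|_{N^*}&\le C\,[g]_{i,a}\,|\ang v^ah|_N,\label{tri1}\\
|W\Gamma^i(g,h)-\Gamma^i(g,Wh)|_{N^*}&\le C_p\,[g]_{i,a}\,|\ang v^aWh|_{L^2_\gamma}.\label{tri2}
\end{align}
These hold whenever the right sides are finite, and the integrals in $\theta$ converge absolutely when tested against an element of $N$.
\end{proposition}

\begin{lemma}[Non-linear estimate]\label{nonlin}
For $\ell\ge0$ and $g,h\in\cS(\T^n\times\R^n)$,
\[
\|\Gamma(g,h)\|_{N_\ell^*}\le\|g\|_{H_0}\big(C\|h\|_{N_\ell}+C_\ell\|h\|_{N_0}\big).
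\]
\end{lemma}

\begin{lemma}[Coercivity]\label{coer}
For $f\in N$,
\begin{align}
-\ang{\Gamma(M,f),f}&\ge c|f|_N^2-C|f|^2_{L^2_\gamma},\label{gard}\\
\ang{Lf,f}&\ge c|f-\PP f|_N^2.\label{gap}
\end{align}
\end{lemma}

\subsection{Outline}
Section \ref{sec:angle} proves bounds for $\Gamma_\theta$ that involve only whole derivatives. Section \ref{sec:spec} shows how to integrate such bounds in $\theta$ and proves Lemma \ref{equiv}. The other main estimates follow in Section \ref{sec:bounds}. Section \ref{sec:global} constructs the solution by one iteration on the whole time axis, so no local existence theory is needed.

We quote only textbook facts: Sobolev embeddings and products, interpolation of Hilbert scales, the basic properties of Hermite functions and spherical harmonics, Bernstein's inequality, and the classification of collision invariants.

\section{Two flows and the estimates at a fixed angle}\label{sec:angle}

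In this section $\phi\in\cS$ is fixed and $\Gamma_\theta=\Gamma_\theta[\phi]$. We write $\vartheta=\theta/2$ and $\tau=\tan\vartheta\le1$.

\subsection{The flows}
Let $\cC$ be the space of triples $(v,v_*,\eta)$ with the measure $dv\,dv_*\,d\eta$. Up to a constant, this measure is the product of three factors: $r^{n-1}dr$, the uniform measure on orthonormal pairs $(k,\eta)$, and Lebesgue measure in either $v_*$ or $v+v_*$. The second factor is invariant when the pair is multiplied on the right by a fixed element of $O(2)$. Hence the following two flows preserve both the measure and $r$.
\begin{itemize}
\item The \emph{rotation} $R_t$ fixes $v+v_*$ and $r$, and it sends the pair $(k,\eta)$ to $(k\cos t+\eta\sin t,\ \eta\cos t-k\sin t)$.
\item The \emph{translation} $T_t$ fixes $\eta$ and adds $tr\eta$ to both $v$ and $v_*$.
\end{itemize}
For either flow, $(v_t,v_{*t})$ denotes the velocities at time $t$. Under $R_\theta$ they are $(v',v_*')$.

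\begin{lemma}\label{formulas}
Put $\Phi_\theta(r)=(\cos\vartheta)^{-n}\,\Phi(r/\cos\vartheta)$. Then
\begin{align}
\ang{\Gamma_\theta(g,h),f}&=\int_\cC\Phi\,g_*h\,\big[(\phi_*f)\circ R_\theta-\phi_*f\big],\label{R}\\
\Gamma_\theta(g,h)(v)&=\int dv_*\,d\eta\;g_*\big[\Phi_\theta\,(\phi_*h)\circ T_\tau-\Phi\,\phi_*h\big].\label{T}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{R}, compose the gain term with $R_{-\theta}$ and then change $\eta$ to $-\eta$. For \eqref{T}, set
\[
\tilde r=r\cos\vartheta,\qquad\tilde k=k\cos\vartheta+\eta\sin\vartheta,\qquad\tilde\eta=k\sin\vartheta-\eta\cos\vartheta .
\]
Then $v'-v_*=\tilde r\tilde k$ and $v-v'=v_*'-v_*=\tau\tilde r\tilde\eta$. Thus $(v,v_*')$ is the image of $(v',v_*)$ under $T_\tau$ in the direction $\tilde\eta$. In the gain term of \eqref{R}, take $(v',v_*,\tilde\eta)$ as the new variables. Since $r^{n-1}dr=(\cos\vartheta)^{-n}\tilde r^{n-1}d\tilde r$, we obtain \eqref{T} tested against $f$.
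\end{proof}

Put $\Psi^0=r^\gamma\ind_{r\le2}$ and $\Psi^1=\ang r^\gamma$. Since $1-\cos\vartheta\le\theta^2$ and $\chi$ is smooth,
\begin{equation}\label{Psi}
\Phi^i+\Phi^i_\theta\lesssim\Psi^i,\qquad|\Phi^i_\theta-\Phi^i|\lesssim\theta^2\Psi^i .
\end{equation}

\subsection{Size estimates}
For $j=0,1,2$, define the non-negative function
\[
\cD^jf=\sum_{Z_1,\dots,Z_j\in\cZ}|Z_1\cdots Z_jf|,\qquad \cD^0f=|f|.
\]
The $\Omega_{ij}$ commute with radial functions, so the product rule gives
\begin{equation}\label{Dweight}
\ang v^p\,\cD^jf\le C_p\,\cD^j(\ang v^pf).
\end{equation}

\begin{lemma}\label{size}
Let $U_t$ be either $R_t$ with $0\le t\le\pi/2$ or $T_t$ with $0\le t\le1$. The following hold uniformly in $t$.
\begin{enumerate}
\item[(a)] The ratio of any two of $\ang v$, $\ang{v_t}$, $\ang r$ is $\lesssim\ang{v_{*t}}$. Moreover, $\ang{v_*}\lesssim\ang{v_{*t}}\ang r$.
\item[(b)] For $j=0,1,2$ and every $q$,
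\[
\big|\partial_t^j\big((\phi_*f)\circ U_t\big)\big|\lesssim\big(\ang{v_*}^{-q}\,\cD^jf\big)\circ U_t .
\]
At $t=0$, the first derivative is odd in $\eta$.
\item[(c)] For $i\in\{0,1\}$, $a\ge0$, $b\in\R$ and $q$ large enough,
\[
\int_\cC\Psi^i\,|g_*h|\;\big(\ang{v_*}^{-q}|f|\big)\circ U_t\lesssim[g]_{i,a}\,|\ang v^{a+b}h|_{L^2_\gamma}\,|\ang v^{-b}f|_{L^2_\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For both flows, $|v_t-v_{*t}|=r$ and $|v_*-v_{*t}|\le r$. The distance $|v-v_{*t}|$ equals $r\cos(t/2)$ for $R_t$ and $r\sqrt{1+t^2}$ for $T_t$, so it lies between $r/\sqrt2$ and $\sqrt2\,r$. Now use the triangle inequality.

(b) By the group property we may take $t=0$. For both flows, $\dot v$ and $\dot v_*$ are constant multiples of $r\eta$, while $\ddot v$ and $\ddot v_*$ are constant multiples of $u$. This gives the oddness. Since $\phi\in\cS$ and $r\le\ang v\ang{v_*}$, it remains to show that
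\begin{gather*}
|r\eta\cdot\nabla f|\lesssim\ang{v_*}\cD^1f,\\
\ang v|r\eta\cdot\nabla f|+|u\cdot\nabla f|+r^2|\nabla^2f(\eta,\eta)|\lesssim\ang{v_*}^2\cD^2f .
\end{gather*}
Freeze $k$, $\eta$ and $v_*$. The generator of the rotations about $v_*$ in the $(k,\eta)$ plane is
\[
X=\sum_{i,j}k_i\eta_j\Omega_{ij}-(k\cdot v_*)\,\eta\cdot\nabla+(\eta\cdot v_*)\,k\cdot\nabla .
\]
It is a combination of elements of $\cZ$ with coefficients of size $O(\ang{v_*})$. At the point $v=v_*+rk$ we have
\[
Xf=r\eta\cdot\nabla f,\qquad X^2f=r^2\nabla^2f(\eta,\eta)-u\cdot\nabla f .
\]
Since also $\ang v|\nabla f|\lesssim\cD^2f$, both inequalities follow.

(c) Put $\tilde h=\ang v^{a+b+\gamma/2}|h|$ and $\tilde f=\ang v^{\gamma/2-b}|f|$. If $i=1$, put $\tilde g=\ang v^{-a}|g|$ and $\omega=1$. If $i=0$, put $\tilde g=w^{-K}|g|$ and $\omega=\Psi^0$. By (a), all the weights can be moved at the cost of a power of $\ang{v_{*t}}$. So for large $q$ the integrand is at most a constant times
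\[
\omega(r)\,\tilde g_*\tilde h\;\big(\ang{v_*}^{-n}\tilde f\big)\circ U_t .
\]
Apply the Cauchy--Schwarz inequality and the invariance of the measure. We have
\[
\int_\cC\omega\,\tilde g_*^2\tilde h^2\lesssim[g]_{i,a}^2|\tilde h|_{L^2}^2,\qquad\int_\cC\omega\ang{v_*}^{-2n}\tilde f^2\lesssim|\tilde f|_{L^2}^2,
\]
where for $i=0$ we use that $\Psi^0$ is integrable in $u$, because $\gamma>-n$.
\end{proof}

\subsection{Cancellation}
We use Taylor's formula in the following form. If $\psi'(0)$ is odd in $\eta$, then
\begin{equation}\label{taylor}
\int d\eta\,\big(\psi(t_0)-\psi(0)\big)=\int_0^{t_0}dt\,(t_0-t)\int d\eta\,\psi''(t).
\end{equation}
To handle weights, put $\omega_p(t)=(\ang{v_t}/\ang v)^p-1$ along the flow $R_t$. There $|\dot v_t|=|\ddot v_t|=r/2$ and $|v_t-v|\le tr/2$. So Lemma \ref{size}(a) gives
\begin{equation}\label{omega}
t^{-1}|\omega_p(t)|+|\omega_p'(t)|+|\omega_p''(t)|\le C_p\ang{v_{*t}}^{|p|+2}.
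\end{equation}
Moreover, $\omega_p'(0)$ is odd in $\eta$.

\begin{proposition}\label{fixed}
Put $\tilde h=\ang v^{a+\gamma/2}h$, $\tilde f=\ang v^{\gamma/2}f$ and $W=\ang v^p$. Then
\begin{multline}\label{three}
|\ang{\Gamma^i_\theta(g,h),f}|\\
\le C[g]_{i,a}\min\Big\{|\tilde h|_{L^2}|\tilde f|_{L^2},\ \theta^2|\tilde h|_{L^2}|\cD^2\tilde f|_{L^2},\ \theta^2|\cD^2\tilde h|_{L^2}|\tilde f|_{L^2}\Big\},
\end{multline}
and
\begin{multline}\label{commtheta}
|\ang{W\Gamma^i_\theta(g,W^{-1}h)-\Gamma_\theta^i(g,h),f}|\\
\le C_p[g]_{i,a}\,|\tilde h|_{L^2}\,\theta\,\min\Big\{|\tilde f|_{L^2},\ \theta|\cD^1\tilde f|_{L^2}+\theta^2|\cD^2\tilde f|_{L^2}\Big\}.
\end{multline}
In each bound, a function that is differentiated is assumed to be Schwartz. The others need only have finite norm.
\end{proposition}

\begin{proof}
The first bound in \eqref{three} follows from \eqref{R} and Lemma \ref{size}(c) with $b=0$. For the second, insert \eqref{taylor} with $\psi(t)=(\phi_*f)\circ R_t$ into \eqref{R}. Then apply Lemma \ref{size}(b), Lemma \ref{size}(c) and \eqref{Dweight}.

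For the third, write the bracket in \eqref{T} as
\[
\Phi_\theta^i\big[(\phi_*h)\circ T_\tau-\phi_*h\big]+(\Phi^i_\theta-\Phi^i)\phi_*h .
\]
Use \eqref{Psi} and argue in the same way along $T_t$, with $h$ and $f$ exchanged and $b=-a$.

By \eqref{R}, the pairing in \eqref{commtheta} equals $\int_\cC\Phi^ig_*h\,\psi(\theta)$, where
\[
\psi(t)=\omega_p(t)\,(\phi_*f)\circ R_t .
\]
Here $\psi(0)=0$ and $\psi'(0)$ is odd in $\eta$. By \eqref{omega} and Lemma \ref{size}(b),
\[
|\psi(\theta)|\lesssim\theta\,(\ang{v_*}^{-q}|f|)\circ R_\theta,\qquad|\psi''(t)|\lesssim\big(\ang{v_*}^{-q}(\cD^1f+t\,\cD^2f)\big)\circ R_t .
\]
Apply Lemma \ref{size}(c), first directly and then after \eqref{taylor}.
\end{proof}

\subsection{A smooth second argument}
The bound for $\Gamma^0$ above requires $g$ to be bounded. If $h$ is smooth, this can be avoided. In the next statement $H^q$ is the ordinary Sobolev space on $\T^n\times\R^n$.

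\begin{lemma}\label{sing}
Let $s<\bar s<1$ and $p\ge0$. Let $q_1,q_2\ge0$ with $q_1+q_2>n$. Then
\[
\int d\nu\,\|\ang v^p\Gamma_\theta^0(g,h)\|_{L^2}\le C_p\,\|\ang v^{-p}g\|_{H^{q_1}}\|\ang v^{-p}h\|_{H^{q_2+2\bar s}} .
\]
\end{lemma}

\begin{proof}
Put $h_u(v)=\phi(v-u)h(v)$ and $z=\tau r\eta$. Symmetrizing \eqref{T} in $\eta$ gives
\begin{multline*}
\Gamma^0_\theta(g,h)(v)=\int_{|u|\le2}du\,d\eta\;g(v-u)\\
\times\Big[\tfrac12\Phi^0_\theta\big(h_u(v+z)+h_u(v-z)-2h_u(v)\big)+(\Phi_\theta^0-\Phi^0)h_u(v)\Big].
\end{multline*}
Write $\|\cdot\|_{q,p}=\|\ang v^p\cdot\|_{H^q}$. For $|u|\le2$ we have $\|g(\cdot-u)\|_{q_1,-p}\lesssim\|g\|_{q_1,-p}$ and $\|h_u\|_{q,2p}\lesssim\|h\|_{q,-p}$. Also
\[
\|h_u(\cdot+z)+h_u(\cdot-z)-2h_u\|_{q_2,2p}\lesssim|z|^{2\bar s}\|h_u\|_{q_2+2\bar s,2p},
\]
by interpolation between the evident cases $\bar s=0$ and $\bar s=1$. In dimension $2n$, the product $H^{q_1}\times H^{q_2}\to L^2$ is bounded. The lemma follows from \eqref{Psi}, since $\Psi^0\in L^1(du)$ and $\theta^{2\bar s}\in L^1(d\nu)$.
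\end{proof}

\begin{lemma}\label{point}
The map $\Gamma:\cS\times\cS\to\cS$ is continuous. If $0<\eps<1$ and $p\ge0$, then, locally uniformly in $v$,
\[
|\Gamma_\theta(g,h)(v)|\lesssim\theta^{1+\eps}\,|\ang v^{-p}g|_{L^\infty}\,|\ang v^{-p}h|_{C^{1,\eps}} .
\]
\end{lemma}

\begin{proof}
Use \eqref{T} with $\psi(t)=(\phi_*h)\circ T_t$, and note that $\Phi_\theta=(1+O(\theta^2))\,r^\gamma$. If $h\in\cS$, Lemma \ref{size}(a) shows that $\psi$ and $\psi''$ decay rapidly in $v$ and $r$. So \eqref{taylor} gives $|\Gamma_\theta(g,h)|\lesssim\theta^2\ang v^{-q}$ for every $q$, and \eqref{leib} handles the derivatives.

For the second claim, let $v$ be bounded, so that $\ang r\lesssim\ang{v_{*t}}$. Then $|\psi(0)|+t^{-\eps}|\psi'(t)-\psi'(0)|$ decays rapidly in $r$, and the term $\psi'(0)$ again drops out.
\end{proof}

\section{The spectral decomposition and the anisotropic norm}\label{sec:spec}

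\subsection{The operator $A$}
Let $\mathsf p$ be a homogeneous polynomial of degree $j$. Then $M^{-1}\mathsf p(\nabla)\mu$ is a Hermite function of degree $j$, that is, an eigenfunction of $-\Delta+|v|^2/4$ with eigenvalue $j+n/2$. This correspondence commutes with rotations.

Let $E_{j,l}$ consist of the functions obtained from $\mathsf p(\xi)=|\xi|^{j-l}Y(\xi)$, where $Y$ is harmonic and homogeneous of degree $l$, and $j-l$ is even and non-negative. Then $L^2(\R^n)$ is the orthogonal sum of the finite-dimensional spaces $E_{j,l}\subset\cS$. On $E_{j,l}$, the operator $A$ is multiplication by
\[
\lambda_{j,l}=1+\tfrac n2+j+l(l+n-2)\approx1+j+l^2 .
\]
In particular, $\cS$ is dense in $N$, and the embedding $N\subset L^2_\gamma$ is compact.

\begin{lemma}\label{nelson}
For $f\in\cS$ and $j=1,2$, we have $|\cD^jf|_{L^2}\lesssim|f|_{(j)}$.
\end{lemma}

\begin{proof}
For $j=1$ this is the identity $|f|_{(1)}^2=\sum_Z|Zf|_{L^2}^2$. The span of $\cZ$ is closed under commutators and $Z^*=\pm Z$. So $[A,Z]$ is a combination of products of two elements of $\cZ$. Therefore
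\[
\sum_{Z'}|Z'Zf|_{L^2}^2=\ang{Af,Z^*Zf}+\ang{[A,Z]f,Zf}\lesssim\big(|f|_{(2)}+|f|_{(1)}\big)|\cD^2f|_{L^2}.
\]
Sum over $Z$ and use $A\ge1$.
\end{proof}

\subsection{Integration over the angle}

\begin{lemma}\label{interp}
In both statements, the bounds that involve $|\cdot|_{(1)}$ or $|\cdot|_{(2)}$ are assumed only for Schwartz functions.
\begin{enumerate}
\item[(a)] Let $\Lambda_\theta$ be linear maps from $L^2$ to a normed space. If
\[
\|\Lambda_\theta f\|\le\min\{|f|_{L^2},\ \theta|f|_{(1)}+\theta^2|f|_{(2)}\},
\]
then $\int d\nu\,\|\Lambda_\theta f\|^2\lesssim|f|_{(s)}^2$.
\item[(b)] Let $\Lambda_\theta$ be bilinear forms on $L^2$. If
\[
|\Lambda_\theta(h,f)|\le\min\{|h|_{L^2}|f|_{L^2},\ \theta^2|h|_{L^2}|f|_{(2)},\ \theta^2|h|_{(2)}|f|_{L^2}\},
\]
then $\int d\nu\,|\Lambda_\theta(h,f)|\lesssim|h|_{(s)}|f|_{(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kernel}, $\int d\nu\,\min(1,\theta^2\lambda)\lesssim\lambda^s$ for all $\lambda>0$.

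For (a), split $f$ at the spectral level $A=\theta^{-2}$. This gives $\|\Lambda_\theta f\|^2\lesssim\ang{\min(1,\theta^2A)f,f}$, and we integrate in $\theta$.

For (b), put $h_i=\ind_{[4^i,4^{i+1})}(A)h$ for $i\ge0$, and define $f_j$ likewise. Then
\[
|\Lambda_\theta(h_i,f_j)|\lesssim\min\big(1,\theta^24^{\min(i,j)}\big)|h_i|_{L^2}|f_j|_{L^2}.
\]
Hence
\[
\int d\nu\,|\Lambda_\theta(h,f)|\lesssim\sum_{i,j}4^{s\min(i,j)}|h_i|_{L^2}|f_j|_{L^2}\lesssim\sum_{i,j}2^{-s|i-j|}|h_i|_{(s)}|f_j|_{(s)},
\]
and Young's inequality for sequences completes the proof.
\end{proof}

\subsection{Comparison with the paraboloid}

\begin{proof}[Proof of Lemma \ref{equiv}]
Let $|\nabla_df|$ be the length of the gradient of $f$ for the metric $|dv|^2+(v\cdot dv)^2$ of the paraboloid. Then
\[
|\nabla f|^2+\sum_{i<j}|\Omega_{ij}f|^2=\ang v^2|\nabla f|^2-|v\cdot\nabla f|^2=\ang v^2|\nabla_df|^2 .
\]
Thus $|f|_{(1)}^2\approx\int dv\,\ang v^2(f^2+|\nabla_df|^2)$, and the lemma amounts to interpolating weighted Sobolev spaces on the paraboloid. We do this in charts.

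Let $\{v_j\}$ be a maximal $1$-separated set for $d$, and put $a_j=\ang{v_j}$. Let $\tau_j$ be the linear map that divides the component along $v_j$ by $a_j$ and fixes the orthogonal components. Put $\kappa_j(y)=v_j+\tau_jy$, so that $dv=a_j^{-1}dy$. The lift of $\kappa_j(y)$ to the paraboloid is
\[
\big(v_j,\tfrac12|v_j|^2\big)+(\tau_jy,\ v_j\cdot\tau_jy)+\big(0,\tfrac12|\tau_jy|^2\big),
\]
and the middle term is an isometry in $y$. For $|y|,|y'|\le R$, with $d=d(\kappa_jy,\kappa_jy')$, it follows that
\[
\big|\,d-|y-y'|\,\big|\le R\,|\tau_j(y-y')|\le R\min(d,|y-y'|).
\]
Similarly, $|y|\le d_0+d_0^2/2$ for all $y$, where $d_0=d(\kappa_jy,v_j)$. So the $\kappa_j$ are uniformly bi-Lipschitz charts for the $d$-balls of any fixed radius about the points $v_j$. These balls have bounded overlap, and $\ang v\approx a_j$ on them.

Choose functions $\chi_j$, uniformly Lipschitz for $d$ and supported where $d(v,v_j)\le2$, with $\sum\chi_j^2=1$. The map
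\[
Jf=\big(a_j^{-1/2}(\chi_jf)\circ\kappa_j\big)_j
\]
is an isometry from $L^2$ into $\ell^2(L^2)$, so $J^*J=I$. For $\rho=0$ and $\rho=1$, both $J$ and $J^*$ are bounded between the norms $|f|_{(\rho)}$ and $\big(\sum_ja_j^{2\rho}|g_j|^2_{H^\rho}\big)^{1/2}$. Each of these families is the scale of a positive self-adjoint operator, so by interpolation the same is true for $\rho=s$. Writing the $H^s$ norms as Gagliardo norms, we obtain
\[
|f|_{(s)}^2\approx\int dv\,\ang v^{2s}f^2+\sum_j\iint_{d\le1}dv\,dv'\,\ang v^{2s+1}\frac{(\chi_jf-\chi_j'f')^2}{d^{n+2s}} ,
\]
where a prime now means evaluation at the independent variable $v'$.

Apply this to $Wf$ with $W=\ang v^{\gamma/2}w^\ell$, and put $\tilde\chi_j=W\chi_j$. We have
\[
\tilde\chi_jf-\tilde\chi_j'f'=\tilde\chi_j(f-f')+(\tilde\chi_j-\tilde\chi_j')f' .
\]
Since $\sum\tilde\chi_j^2=W^2$, the first term produces the double integral in $|f|^2_{N^{s,\gamma}_\ell}$. The second contributes at most a constant times $|w^\ell f|^2_{L^2_{\gamma+2s}}$, because $\sum(\tilde\chi_j-\tilde\chi_j')^2\lesssim W^2d^2$ for $d\le1$ and $\int_{d\le1}dv\,d^{2-n-2s}\lesssim\ang{v'}^{-1}$. The triangle inequality now gives both directions.
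\end{proof}

We record some consequences. First,
\begin{equation}\label{emb}
|f|_{L^2_{\gamma+2s}}\le C|f|_N,\qquad|S|_{N^*}\le C|S|_{L^2_{-\gamma-2s}},\qquad|\min(f,0)|_N\le C|f|_N .
\end{equation}
Second, multiplication by $\chi(|v|/R)^2$ is bounded on $N$ uniformly in $R\ge1$. By the density of $\cS$, it tends strongly to the identity as $R\to\infty$. Third, for every $\eps>0$,
\begin{equation}\label{ehr}
\|f\|_{H_{\ell,\gamma}}\le\eps\|f\|_{N_\ell}+C_{\ell,\eps}\|f\|_{H^K_xN},\qquad\|f\|^2_{H^K_xN}=\sum_{|\alpha|\le K}\|\partial^\alpha f\|_N^2\le\|f\|_{N_0}^2 .
\end{equation}
Indeed, the region $|v|>R$ contributes at most $CR^{-s}\|f\|_{N_\ell}$ by \eqref{emb}. On the ball $|v|\le R$, the norm $N$ controls $H^s$, and we interpolate the $H^j$ norm of $\partial^\alpha f$ between $L^2$ and $H^{j+s}$, with $j=K-|\alpha|$.

\section{Upper and lower bounds for the trilinear form}\label{sec:bounds}

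\subsection{The upper bounds}

\begin{proof}[Proof of Proposition \ref{tri}]
By \eqref{three} and Lemma \ref{nelson}, Lemma \ref{interp}(b) applies to $\ang{\Gamma^i_\theta(g,h),f}$ as a form in $(\tilde h,\tilde f)$. This gives \eqref{tri1}.

By \eqref{commtheta}, Lemma \ref{interp}(a) applies to $\theta^{-1}$ times the commutator, as a functional of $\tilde f$. Since $\int d\nu\,\theta^2<\infty$, the Cauchy--Schwarz inequality in $\theta$ gives \eqref{tri2}.
\end{proof}

If the second argument is a fixed Schwartz function $\psi$, then for all $p\in\R$ and $a\ge0$,
\begin{equation}\label{compact}
|\ang v^p\,\Gamma[\phi](g,\psi)|_{N^*}\le C_{p,a}|\ang v^{-a}g|_{L^2}.
\end{equation}
For $\Gamma^1$ this is Proposition \ref{tri}. For $\Gamma^0$ it is Lemma \ref{sing} with $q_1=0$, applied to functions independent of $x$. In particular, $L$ is bounded from $N$ to $N^*$.

Now consider a term of \eqref{leib}. Write $W_\beta=w^{\ell-|\beta|}$, $g_1=\partial^{\alpha_1}_{\beta_1}g$ and $h_2=\partial^{\alpha_2}_{\beta_2}h$. Choose $a=\kappa(|\beta|-|\beta_2|)$, so that $\ang v^aW_\beta=W_{\beta_2}$ and $\ang v^{-a}\le w^{-|\beta_1|}$. Proposition \ref{tri} gives
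\begin{equation}\label{term}
|W_\beta\,\Gamma^i[\partial_{\beta_3}M](g_1,h_2)|_{N^*}\le[g_1]_{i,a}\big(C|W_{\beta_2}h_2|_N+C_\ell|W_{\beta_2}h_2|_{L^2_\gamma}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{nonlin}]
By \eqref{ehr}, it suffices to bound the $L^2_xN^*$ norm of each term on the left of \eqref{term} by
\[
\|g\|_{H_0}\big(C\|h\|_{N_\ell}+C_\ell\|h\|_{H_{\ell,\gamma}}\big).
\]
Let $j_1$ and $j_2$ be the numbers of derivatives in $g_1$ and $h_2$, so that $j_1+j_2\le K$. There are three cases.

If $i=1$, use \eqref{term}. One of $j_1,j_2$ is at most $K/2$. Since $K/2>n/2$, the corresponding factor is bounded in $L^\infty_x$ by the Sobolev embedding on $\T^n$. Take the other factor in $L^2_x$.

If $i=0$ and $j_1\le1$, use \eqref{term} again. Since $K-1>n$, the Sobolev embedding on $\T^n\times\R^n$ gives $\sup_x[g_1]_{0,a}\le C\|g\|_{H_0}$.

If $i=0$ and $j_1\ge2$, use Lemma \ref{sing} with $p$ large, $q_1=K-j_1$ and $q_2=K-j_2-2\bar s$. Here $q_2>0$ and $q_1+q_2\ge K-2\bar s>n$. The resulting bound is $C_\ell\|g\|_{H_0}\|h\|_{H_{\ell,\gamma}}$.
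\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of \eqref{gard}]
By density we may take $f\in\cS$. Put $\delta_\theta f=(M_*f)\circ R_\theta-M_*f$. By \eqref{R} and the invariance of the measure,
\begin{equation}\label{dirichlet}
-\ang{\Gamma_\theta(M,f),f}=\frac12\int_\cC\Phi\,(\delta_\theta f)^2 .
\end{equation}

\emph{Step 1: the kinetic factor $\Phi=1$.} Here
\[
M\,\Gamma_\theta(M,f)=\int dv_*\,d\eta\;\mu_*'(Mf)'-Mf .
\]
By Bobylev's identity, the Fourier transform of the integral is
\[
\int d\eta\;\hat\mu(\xi-\xi^+)\,\widehat{Mf}(\xi^+),\qquad\xi^+=\tfrac12(\xi+|\xi|\sigma),
\]
where $\sigma$ now ranges over the unit vectors at angle $\theta$ from $\xi$. To see this, test against $e^{-i\xi\cdot v}$, compose with $R_{-\theta}$, and apply to $\sigma$ the reflection that exchanges $k$ and $\xi/|\xi|$.

The vector $\xi^+$ has length $|\xi|\cos\vartheta$, makes the angle $\vartheta$ with $\xi$, and is orthogonal to $\xi-\xi^+$. If $f\in E_{j,l}$, then $\widehat{Mf}$ is a multiple of $|\xi|^{j-l}Y(\xi)e^{-|\xi|^2/2}$. By the Funk--Hecke formula, the mean of $Y$ over the unit vectors at angle $\vartheta$ from a unit vector $e$ is $\mathsf c_l(\vartheta)Y(e)$, where $\mathsf c_l$ is the normalized zonal harmonic. Hence
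\[
-\Gamma_\theta(M,f)=\big(1-\cos^j\vartheta\;\mathsf c_l(\vartheta)\big)f\qquad(f\in E_{j,l}).
\]
The function $\mathsf c_l$ is an even trigonometric polynomial of degree $l$, with
\[
|\mathsf c_l|\le\mathsf c_l(0)=1,\qquad\mathsf c_l''(0)=-\frac{l(l+n-2)}{n-1}.
\]
Bernstein's inequality gives $|\mathsf c_l^{(4)}|\le l^4$. So for $\vartheta\le c\lambda_{j,l}^{-1/2}$ we have $0\le\mathsf c_l(\vartheta)\le1-cl^2\vartheta^2$ and $\cos^j\vartheta\le1-cj\vartheta^2$. The eigenvalue is therefore at least $c(j+l^2)\vartheta^2$ on this range, and it is non-negative elsewhere. Its integral against $d\nu$ is at least $c(j+l^2)\lambda_{j,l}^{s-1}$. By \eqref{dirichlet},
\begin{equation}\label{maxwell}
|G|_{(s)}^2\lesssim|G|_{L^2}^2+\int d\nu\int_\cC(\delta_\theta G)^2\qquad(G\in\cS).
\end{equation}

\emph{Step 2: general $\gamma$.} Put $G=\ang v^{\gamma/2}f$ and $\psi=r/\ang v$. For $\rho>-n$ and large $q$, the integral $\int dv_*\,\psi^\rho\ang{v_*}^{-q}$ is bounded in $v$. By Lemma \ref{size}(a), $\psi^\rho\lesssim(\ang{v_*}^{|\rho|}\psi^\rho)\circ R_t$. So Lemma \ref{size}(b) with $j=0,1$ gives
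\[
\|\psi^{\rho/2}\delta_\theta G\|_{L^2(\cC)}\lesssim\min\{|G|_{L^2},\ \theta|G|_{(1)}\},
\]
and Lemma \ref{interp}(a) yields
\begin{equation}\label{upperpsi}
\int d\nu\int_\cC\psi^\rho(\delta_\theta G)^2\lesssim|G|_{(s)}^2\qquad(\rho>-n).
\end{equation}
Next, we have the identity
\[
\psi^{\gamma/2}\delta_\theta G=r^{\gamma/2}\delta_\theta f+r^{\gamma/2}\omega_{\gamma/2}(\theta)\,(M_*f)\circ R_\theta .
\]
By \eqref{omega}, the last term has norm $O(\theta|G|_{L^2})$ in $L^2(\cC)$. Together with \eqref{dirichlet}, this gives
\begin{equation}\label{lowerpsi}
\int d\nu\int_\cC\psi^\gamma(\delta_\theta G)^2\lesssim-\ang{\Gamma(M,f),f}+|G|_{L^2}^2 .
\end{equation}
Fix $\delta>0$ with $\delta\gamma<n$. For every $\eps>0$,
\[
1\le\eps^{-1}\psi^\gamma+\eps^\delta\psi^{-\delta\gamma},
\]
since one of the two terms is at least $1$. Insert this into \eqref{maxwell}, and apply \eqref{lowerpsi} and \eqref{upperpsi}. We find
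\[
|G|_{(s)}^2\lesssim(1+\eps^{-1})\big(-\ang{\Gamma(M,f),f}+|G|_{L^2}^2\big)+\eps^\delta|G|^2_{(s)} .
\]
For small $\eps$ the last term is absorbed, which proves \eqref{gard}.
\end{proof}

\begin{proof}[Proof of \eqref{gap}]
For $f\in N$ put $\Theta_f=M_*f+Mf_*$. By \eqref{R} and the symmetry between $v$ and $v_*$, we have the classical identity
\[
\ang{Lf,g}=\frac14\int d\nu\int_\cC r^\gamma\,(\Theta_f\circ R_\theta-\Theta_f)(\Theta_g\circ R_\theta-\Theta_g).
\]
So $L$ is symmetric and non-negative, and $L\PP=0$. If $\ang{Lf,f}=0$, then $\varphi=f/M$ satisfies $\varphi'+\varphi'_*=\varphi+\varphi_*$ almost everywhere. A locally integrable function with this property is a combination of $1$, $v_1,\dots,v_n$ and $|v|^2$; see \cite{CIP,Vil}. Thus $f=\PP f$.

By \eqref{gard} and \eqref{compact}, $\ang{Lf,f}\ge c|f|_N^2-C|f|_{L^2_\gamma}^2$. If \eqref{gap} fails, there are $f_j$ with $\PP f_j=0$, $|f_j|_N=1$ and $\ang{Lf_j,f_j}\to0$. A subsequence converges to some $f$, weakly in $N$ and strongly in $L^2_\gamma$. The inequality just stated forces $f\ne0$. Weak lower semicontinuity gives $\ang{Lf,f}=0$, so that $f=\PP f=0$. This is a contradiction.
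\end{proof}

\section{Space-time estimates, global existence, and decay}\label{sec:global}

Put
\[
\|f\|_{\cX_\ell}=\sup_{t\ge0}\|f(t)\|_{H_\ell}+\|f\|_{L^2((0,\infty);N_\ell)} .
\]
Call a function \emph{elementary} if it is a trigonometric polynomial in $x$ whose coefficients lie in $C([0,\infty);\cS(\R^n))$. By Lemma \ref{point}, $\Gamma$ maps pairs of elementary functions to elementary functions.

\subsection{The linear equation}\label{sec:linear}

\begin{lemma}\label{linear}
Let $f_0$ and $S$ be elementary, with \eqref{cons} and $\PP S=0$. Then the problem
\[
\partial_tf+v\cdot\nabla_xf+Lf=S,\qquad f(0)=f_0,
\]
has a unique elementary solution. For every $\ell\ge0$ it satisfies
\[
\|f\|_{\cX_\ell}\le C\|S\|_{L^2_tN^*_\ell}+C_\ell\big(\|f_0\|_{H_\ell}+\|S\|_{L^2_tN_0^*}\big).
\]
\end{lemma}

\begin{proof}
Uniqueness follows from the estimate. In Steps 1 and 2 we treat one Fourier mode $\zeta\in\mathbb Z^n$, so that $f=f(t,v)$ is complex-valued and
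\[
\partial_tf+i\zeta\cdot v\,f+Lf=S .
\]

\emph{Step 1: existence.} Put $\mathsf a_i=M^{-1}\partial_{v_i}M=\partial_{v_i}-v_i/2$. Since $\mathcal Q$ commutes with translations,
\[
\mathsf a_i\Gamma(g,h)=\Gamma(\mathsf a_ig,h)+\Gamma(g,\mathsf a_ih).
\]
Let $\mathsf a_I$ range over all products of $J$ of these operators, and put
\[
E_J(f)=\sum_I|\mathsf a_If|_{L^2}^2,\qquad D_J(f)=\sum_I|\mathsf a_If|_N^2 .
\]
Each $\mathsf a_i$ raises the Hermite degree by one, and $\sum\mathsf a_i^*\mathsf a_i=j+n$ in degree $j$. So $E_J$ is diagonal in the Hermite basis, with weights $(j+n)\cdots(j+n+J-1)$. The norms $E_J^{1/2}$ therefore define the topology of $\cS$, and the projection $\Pi_R$ onto degrees at most $R$ is orthogonal for each of them.

Let $f_R$ solve the finite-dimensional system
\[
\partial_tf_R+\Pi_R(i\zeta\cdot v+L)f_R=\Pi_RS,\qquad f_R(0)=\Pi_Rf_0 .
\]
The commutators $[\mathsf a_I,L]f$ and $[\mathsf a_I,\zeta\cdot v]f$ involve only products of fewer than $J$ of the $\mathsf a_i$ applied to $f$. Hence \eqref{gap}, \eqref{tri1} and \eqref{compact} give
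\[
\frac d{dt}E_J(f_R)+cD_J(f_R)\le C_{J,\zeta}\Big(E_J(f_R)+E_J(S)+\sum_{J'<J}D_{J'}(f_R)\Big).
\]
By Gronwall's lemma and induction on $J$, the $f_R$ are bounded in $C([0,T];\cS)$ for each $T$. By the equation, so are their time derivatives. The Arzel\`a--Ascoli theorem gives a solution in $C^1([0,\infty);\cS)$.

\emph{Step 2: the estimate without weights.} By \eqref{gap},
\begin{equation}\label{basic}
\frac d{dt}|f|_{L^2}^2+c|f-\PP f|_N^2\le2|S|_{N^*}|f|_N .
\end{equation}
If $\zeta=0$, then $\PP f=0$ for all time. If $\zeta\ne0$, we recover $\PP f$ as follows. Let $V$ be multiplication by $v\cdot\zeta/|\zeta|$. Let $\PP_0$ be the projection onto $M$, and put $\PP_1=\PP-\PP_0$ and $\PP_2=I-\PP$. Define
\[
J_0=\PP_1V\PP_0,\qquad J_1=\PP_2V\PP_1 .
\]
These operators have finite rank and Schwartz kernels.

Since $VM$ is a unit vector in the range of $\PP_1$, we have $|J_0f|_{L^2}=|\PP_0f|_{L^2}$ and $\PP_2V\PP_0=0$. Next, suppose that $(\zeta\cdot v)(a+b\cdot v+c|v|^2)M$ lies in the range of $\PP$. Then $c=0$, and $(\zeta\cdot v)(b\cdot v)$ is a multiple of $|v|^2$. Since $n\ge2$, this forces $b=0$. So $J_1$ is injective on the range of $\PP_1$, and $|J_1f|_{L^2}\gtrsim|\PP_1f|_{L^2}$. By rotation invariance, the constant does not depend on $\zeta$.

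For $i=0,1$, expanding $f=\PP_0f+\PP_1f+\PP_2f$ gives
\begin{align*}
\ang{[V,J_i]f,f}&=\ang{J_if,\PP_{i+1}Vf}-\ang{J_iVf,\PP_{i+1}f}\\
&=|J_if|_{L^2}^2+O\Big(|f|_N\sum_{j>i}|\PP_jf|_N\Big).
\end{align*}
Put $\mathcal J=J_1+\eps J_0$ with $\eps$ small. Then
\[
\re\ang{[V,\mathcal J]f,f}\ge c|\PP f|_N^2-C|\PP_2f|_N^2 .
\]
On the other hand, since $Lf=L\PP_2f$ and $|\zeta|\ge1$, the equation gives
\[
\frac d{dt}\frac{\im\ang{\mathcal Jf,f}}{|\zeta|}=\re\ang{[V,\mathcal J]f,f}+O\big(|f|_N(|\PP_2f|_N+|S|_{N^*})\big).
\]
Subtract a small multiple of this identity from \eqref{basic}. We obtain a functional $\mathcal E\approx|f|_{L^2}^2$ with
\[
\frac{d\mathcal E}{dt}+c|f|_N^2\le C|S|_{N^*}^2,
\]
uniformly in $\zeta$. Integrate in time and sum over $\zeta$ with the weights $\ang\zeta^{2K}$. For the full solution this yields
\begin{equation}\label{hypo}
\|f\|_{L^2_tH^K_xN}\le C\big(\|f_0\|_{H_0}+\|S\|_{L^2_tN_0^*}\big).
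\end{equation}

\emph{Step 3: weights and velocity derivatives.} The function $f^\alpha_\beta=W_\beta\partial^\alpha_\beta f$ satisfies
\[
(\partial_t+v\cdot\nabla_x)f^\alpha_\beta-\Gamma(M,f^\alpha_\beta)=W_\beta\partial^\alpha_\beta S+\mathcal R,
\]
where
\begin{multline*}
\mathcal R=-\sum_i\beta^i\,w^{-1}f^{\alpha+e_i}_{\beta-e_i}+\big[W_\beta\Gamma(M,\partial^\alpha_\beta f)-\Gamma(M,f^\alpha_\beta)\big]\\
+W_\beta\big[\partial^\alpha_\beta\Gamma(M,f)-\Gamma(M,\partial^\alpha_\beta f)\big]+W_\beta\partial^\alpha_\beta\Gamma(f,M).
\end{multline*}
Here $\beta^i$ is the $i$th component of $\beta$. For the first term, use \eqref{emb} and $w^{-1}\le\ang v^{\gamma+2s}$. For the second, use \eqref{tri2}. For the third, use \eqref{leib} and \eqref{term}, where now $|\beta_2|<|\beta|$. For the fourth, use \eqref{leib} and \eqref{compact}. The result is
\[
\|\mathcal R\|_{N^*}\le C\sum_{\alpha',\,|\beta'|<|\beta|}\|f^{\alpha'}_{\beta'}\|_N+C_\ell\|f\|_{H_{\ell,\gamma}},
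\]
the sum being restricted to $|\alpha'|+|\beta'|\le K$. So \eqref{gard} gives
\[
\frac d{dt}\|f^\alpha_\beta\|_{L^2}^2+c\|f^\alpha_\beta\|_N^2\le C\sum_{\alpha',\,|\beta'|<|\beta|}\|f^{\alpha'}_{\beta'}\|^2_N+C\|S\|_{N_\ell^*}^2+C_\ell\|f\|^2_{H_{\ell,\gamma}} .
\]
Integrate over $[0,T]$ and induct on $|\beta|$. This gives
\begin{multline*}
\sup_{[0,T]}\|f\|_{H_\ell}^2+\int_0^Tdt\,\|f\|_{N_\ell}^2\\
\le C\|f_0\|_{H_\ell}^2+\int_0^Tdt\,\big(C\|S\|^2_{N_\ell^*}+C_\ell\|f\|^2_{H_{\ell,\gamma}}\big).
\end{multline*}
Apply \eqref{ehr} and \eqref{hypo} to the last term, and let $T\to\infty$.
\end{proof}

\subsection{Global existence}
Let $f_0\in H_\ell$ satisfy \eqref{cons} and $\|f_0\|_{H_0}\le\eps_1$. For $j\ge1$, choose elementary $f_0^j$ satisfying \eqref{cons} and $\|f_0^j-f_0\|_{H_\ell}\le2^{-j}\|f_0\|_{H_0}$. Start from $f^0=0$, and use Lemma \ref{linear} to solve
\[
(\partial_t+v\cdot\nabla_x+L)f^{j+1}=\Gamma(f^j,f^j),\qquad f^{j+1}(0)=f_0^{j+1}.
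\]
Lemmas \ref{linear} and \ref{nonlin} give, for $j\ge0$ in the first and third lines and for $j\ge1$ in the second,
\begin{align*}
\|f^{j+1}\|_{\cX_0}&\le C\|f_0\|_{H_0}+C\|f^j\|_{\cX_0}^2,\\
\|f^{j+1}-f^j\|_{\cX_0}&\le C2^{-j}\eps_1+C\big(\|f^j\|_{\cX_0}+\|f^{j-1}\|_{\cX_0}\big)\|f^j-f^{j-1}\|_{\cX_0},\\
\|f^{j+1}\|_{\cX_\ell}&\le C_\ell\|f_0\|_{H_\ell}+C\|f^j\|_{\cX_0}\|f^j\|_{\cX_\ell}+C_\ell\|f^j\|_{\cX_0}^2 .
\end{align*}
Choose $\eps_1$ small, independently of $\ell$. The first line gives $\|f^j\|_{\cX_0}\le C_0\|f_0\|_{H_0}$ for some $C_0\ge1$. The second shows that $f^j$ converges in $\cX_0$ to a limit $f$. The third bounds $f^j$ in $\cX_\ell$. By lower semicontinuity,
\begin{equation}\label{bound}
\|f\|_{\cX_0}\le C_0\|f_0\|_{H_0},\qquad\|f\|_{\cX_\ell}\le C_\ell\|f_0\|_{H_\ell}.
\end{equation}
Moreover, $f(t)$ satisfies \eqref{cons} for every $t$.

Since $K\ge n+2$, the space $H^K(\T^n\times\R^n)$ embeds in $C^{1,\eps}$ for every $\eps<1$. Take $\eps>0$ with $1+\eps>2s$. By Lemma \ref{point}, the functions $v\cdot\nabla_xf^j$, $Lf^j$ and $\Gamma(f^j,f^j)$ converge locally uniformly, and hence so does $\partial_tf^j$. So $f$ is of class $C^1$ and solves \eqref{eqf} at every point. By Lemma \ref{equiv}, it lies in the spaces stated in Theorem \ref{main}.

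\subsection{Uniqueness and positivity}
Both follow from one inequality. Let $f$ be the solution just constructed, and fix a time. If $|g|\le|f|$ pointwise, $\psi\in N_0$ and $z\in L^2\cap L^2_xN$, then
\begin{equation}\label{stab}
\big(\Gamma(M+g,z)+\Gamma(z,\psi),\,z\big)\le C\big(1+\|\psi\|_{N_0}^2\big)\|z\|_{L^2}^2 .
\end{equation}
To prove it, note that $\sup_x([g]_{0,0}+[g]_{1,0})\le C\|f\|_{H_0}\le C\eps_1$. So \eqref{tri1} gives
\[
\|\Gamma(g,z)\|_{N^*}\le C\eps_1\|z\|_N .
\]
Next, apply \eqref{tri1} to $\Gamma^1$ and Lemma \ref{sing} with $q_1=0$ to $\Gamma^0$. This gives
\[
\|\Gamma(z,\psi)\|_{N^*}\le C\|z\|_{L^2}\|\psi\|_{N_0}.
\]
Finally, \eqref{gard} and \eqref{emb} give $(\Gamma(M,z),z)\le-c\|z\|_N^2+C\|z\|_{L^2}^2$. Now \eqref{stab} follows, after decreasing $\eps_1$ if necessary.

\emph{Uniqueness.} Let $\tilde f\in L^\infty_tH_0\cap L^2_tN_0$ be a solution with the same data, classical or merely in the sense of distributions. It need not be small. By Lemma \ref{point} and the equation, it is locally Lipschitz. The difference $z=\tilde f-f$ satisfies
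\[
(\partial_t+v\cdot\nabla_x)z=\Gamma(M+f,z)+\Gamma(z,M+\tilde f).
\]
By the bounds above, the right side lies in $L^2_tL^2_xN^*$ on bounded time intervals. Multiply by $\chi(|v|/R)^2z$, integrate, and let $R\to\infty$, using that this multiplier converges to $z$ in $L^2_tL^2_xN$. By \eqref{stab},
\[
\|z(t)\|_{L^2}^2\le C\int_0^tdt'\,\big(1+\|M+\tilde f\|_{N_0}^2\big)\|z\|_{L^2}^2 .
\]
Gronwall's lemma gives $z=0$.

\emph{Positivity.} The function $\varphi=M+f$ satisfies $(\partial_t+v\cdot\nabla_x)\varphi=\Gamma(\varphi,\varphi)$. Suppose that $\varphi(0)\ge0$. Put $z=\min(\varphi,0)$ and $\varphi_+=\varphi-z$. Then $\varphi_+=M+g$ with $g=\max(f,-M)$, so $|g|\le|f|$. By \eqref{emb}, both $z$ and $\varphi_+$ lie in $L^2_tL^2_xN$ on bounded time intervals. The same cut-off argument gives
\[
\tfrac12\|z(t)\|_{L^2}^2=\int_0^tdt'\,\big(\Gamma(\varphi_+,z)+\Gamma(z,\varphi)+\Gamma(\varphi_+,\varphi_+),\,z\big).
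\]
For each $\theta$ we have $(\Gamma_\theta(\varphi_+,\varphi_+),z)\le0$, because the gain term is non-negative and the loss term vanishes where $z\ne0$. So \eqref{stab} and Gronwall's lemma give $z=0$, that is, $F\ge0$.

\subsection{Decay}\label{sec:decay}
Put $\eps_0=\eps_1/C_0$, and let $\|f_0\|_{H_0}\le\eps_0$. Then $\|f(t_0)\|_{H_0}\le\eps_1$ for every $t_0\ge0$. By uniqueness, $f(t_0+\cdot)$ is the solution constructed from $f(t_0)$. Hence \eqref{bound} gives, for every $\ell\ge0$ for which the right side is finite,
\begin{equation}\label{restart}
\sup_{t\ge t_0}\|f(t)\|_{H_\ell}^2+\int_{t_0}^\infty dt\,\|f(t)\|_{N_\ell}^2\le C_\ell\|f(t_0)\|_{H_\ell}^2 .
\end{equation}

Suppose that $\gamma+2s\ge0$. Then $\|f\|_{H_\ell}\le C\|f\|_{N_\ell}$ by \eqref{emb}. Using \eqref{restart} twice, we get
\[
T\|f(t_0+T)\|_{H_\ell}^2\le C_\ell\int_{t_0}^{t_0+T}dt\,\|f(t)\|_{H_\ell}^2\le C_\ell\|f(t_0)\|_{H_\ell}^2 .
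\]
So for a fixed large $T$, the norm is at least halved on each interval of length $T$. This gives the exponential decay.

Suppose that $\gamma+2s<0$. Then $\ang v^{\gamma+2s}=w^{-1}$, so $\|f\|_{H_{\ell-1/2}}\le C\|f\|_{N_\ell}$. For $0<\delta\le1/2$, H\"older's inequality gives
\[
\|f\|_{H_\ell}\le\|f\|_{H_{\ell+\delta}}^{1-2\delta}\|f\|_{H_{\ell+\delta-1/2}}^{2\delta}\le C\|f\|_{H_{\ell+\delta}}^{1-2\delta}\|f\|_{N_{\ell+\delta}}^{2\delta}.
\]
Applying \eqref{restart} with the weights $\ell$ and $\ell+\delta$, we obtain
\[
T\|f(t_0+T)\|_{H_\ell}^{1/\delta}\le C_{\ell,\delta}\int_{t_0}^{t_0+T}dt\,\|f(t)\|_{H_\ell}^{1/\delta}\le C_{\ell,\delta}\|f(t_0)\|_{H_{\ell+\delta}}^{1/\delta}.
\]
Thus giving up $\delta$ units of weight gains a factor $T^{-\delta}$. Given $m>0$, choose an integer $J\ge2m$, and apply this $J$ times with $\delta=m/J$ and $T=t/J$. The result is
\[
\|f(t)\|_{H_\ell}\le C_{\ell,m}\,t^{-m}\|f_0\|_{H_{\ell+m}}.
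\]
For $t\le1$ or $m=0$, use \eqref{restart}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
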